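\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cs}{C_{\operatorname{sum}}}
\newcommand{\Rm}{R_{\operatorname{mimo}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\title{Ergodic Capacity of Large Fading $K$-user $2$-hop Networks: An Unbounded Per-User Gap to the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Rayleigh fading $2$-hop network with $K$ source--destination pairs and $K$ relays has $K$ degrees of freedom. For $K=2$, its ergodic sum capacity is known to be within a constant of the MIMO cut-set bound. We prove that no constant gap per user holds uniformly in $K$. Let $P$ be the power of each node and $S=KP$ the received signal-to-noise ratio, so that the bound is $\log S-O(1)$ per user. For $4\le S\le K^2$, every code loses at least $c\sqrt{\log S}-O(1)$ bits/sec/Hz per user. This converse allows arbitrary relay functions, unlimited block length, and noncausal channel knowledge at all nodes. A linear scheme loses $O(\sqrt{\log S\log\log S})$, so the exponent $1/2$ is sharp. In particular, at every fixed power the ergodic sum capacity is $K\log K-K(\log K)^{1/2+o(1)}$. With $2K$ or more relays, the loss per user is bounded by an absolute constant.
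\end{abstract}

\section{Introduction}
Much of what is known about multi-source Gaussian networks takes the form of capacity approximations \cite{ETW,CJ,NGJV}. For $2$-hop networks these approximations are encouraging. Interference can be neutralized over the air, and $K$ separate relays support the same $K$ degrees of freedom (DoF) as one relay with $K$ antennas \cite{Gou,SA}. For $K=2$ and Rayleigh fading, Jeon, Wang, and Gastpar \cite{JWG} placed the ergodic sum capacity within about $4.7$ bits/sec/Hz of the multiple-input multiple-output (MIMO) cut-set bound at every signal-to-noise ratio (SNR). This raises a general question. Can any number of separate relays imitate an antenna array, up to a bounded number of bits per user?

This paper shows that \emph{with one relay per user they cannot, and determines the loss up to a factor $\sqrt{\log\log \mathrm{SNR}}$}. The main result is a converse for the Shannon capacity, with no restriction on the coding scheme.

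The converse rests on a linearization principle. The last $\log K$ bits per user of the MIMO bound are an array gain. They come from changes of a source signal that lie far below the noise level at every single relay. We prove that a sum of many relay outputs responds \emph{linearly} to such changes, once a small amount of side information is revealed. The estimate is uniform in the block length. A code that operates near the MIMO bound therefore produces a covariance matrix that nearly identifies the first hop with the inverse of the second. A spectral asymmetry of Gaussian matrices limits how well this can be done. Table~\ref{tab} compares the results with earlier ones.

\begin{table}[h]
\caption{DoF and gap to the cut-set bound for Rayleigh fading ($S=KP$).}\label{tab}
\centering
\begin{tabular}{c|c|c|c}
& $2$ users, $2$ relays & $K$ users, $K$ relays & $K$ users, $L\ge 2K$ relays\\ \hline\hline
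DoF & $2$ \cite{Gou} & $K$ \cite{SA} & $K$ \cite{SA}\\ \hline
Gap per user & at most about $2.35$ \cite{JWG} & $(\log S)^{1/2+o(1)}$ for $S\le K^2$ & $O(1)$\\
& & (Theorems \ref{th:conv} and \ref{th:ach}) & (Theorem \ref{th:2K})\\ \hline
\end{tabular}
\end{table}

\subsection{Related Work}
\subsubsection{Degrees of freedom}
Slot-by-slot neutralization is possible with $K(K-1)+1$ relays \cite{RW}. Pairing of fading states, in the spirit of ergodic interference alignment \cite{NGJV}, needs only $K$ relays per layer if there are $K$ hops \cite{JCJ}. Gou \emph{et al.} \cite{Gou} obtained the full DoF of the $2\times2\times2$ network, and Shomorony and Avestimehr \cite{SA} did so for all $K$. The cut-set bound is thus tight in DoF for the network studied here.

\subsubsection{Beyond degrees of freedom}
The closest earlier result is \cite{JWG}. For many relays and a fixed number of users, distributed matched filtering achieves the array gain \cite{BNOP}. The protocols analyzed in \cite{MB} let $K$ grow, with the number of relays growing at least like $K^2$. For a single destination, the gap to the cut-set bound is at most linear in the number of nodes \cite{ADT,NNC}. A linear gap is necessary in the worst case \cite{CO,WO}, although fading can remove the dependence on depth \cite{NNW}. The gap proved below is superlinear in the number of nodes.

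Several ingredients of the converse have precedents. Lemma~\ref{lem:look} is a variant of the relay inequalities of Wu and \"Ozg\"ur \cite{WO} and Liu and \"Ozg\"ur \cite{LO}, proved by the transportation method of \cite{PW,BWO}. Projecting a score onto additive functions is standard in entropic central limit theorems \cite{JB}. Weak side observations are used to simplify high-dimensional distributions in \cite{Mon,Eld}.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the theorems. Section~\ref{sec:ach} proves the achievability results, and Section~\ref{sec:conv} proves the converse. Section~\ref{sec:end} lists what remains open. The appendices contain the random matrix estimates and the proof of the linearization lemma.

\section{Problem Formulation}\label{sec:model}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Theorems use $\log=\log_2$, and proofs use nats. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius, and nuclear norms.

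\subsection{Fading $K$-User $2$-Hop Networks}
There are $K$ sources, $L$ full-duplex relays, and $K$ destinations, each with one antenna. At time $t$ the relays and destinations receive
\begin{equation}
\mathbf y_R[t]=\mathbf H[t]\mathbf x[t]+\mathbf z_R[t],\qquad
\mathbf y[t]=\mathbf G[t]\mathbf x_R[t]+\mathbf z[t].
\end{equation}
All entries of $\mathbf H[t]\in\mathbb C^{L\times K}$, $\mathbf G[t]\in\mathbb C^{K\times L}$, and the noise vectors are independent $\mathcal{CN}(0,1)$ variables, also across time. Each source and each relay has expected time-averaged power at most $P$.

For achievability, channel state information (CSI) is as in \cite{JWG}. The sources have none, and the relays and destinations learn $\mathbf H[t]$ and $\mathbf G[t]$ at time $t$. For the converse, every node may know the entire channel sequence in advance.

\subsection{Ergodic Sum Capacity}
In a code of length $n$, source $j$ sends a uniform message $W_j$ of rate $R_j$ to destination $j$. The messages are independent. Each relay applies an arbitrary function to its own past observations and its CSI. The ergodic sum capacity $\Cs$ is the supremum of $\sum_jR_j$ over code sequences with vanishing error probability. Our theorems hold under either CSI assumption.

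The benchmark used in \cite{JWG} is $\Rm=\E\log\det(\mathbf I+P\mathbf H\mathbf H^\dagger)$. For $L=K$ and $S=KP$,
\begin{equation}\label{eq:mimo}
K(\log S-3)\le\Rm\le K\log(1+S).
\end{equation}
The upper bound is Jensen's inequality. The lower bound holds because $|\det\mathbf H|^2$ is a product of independent gamma variables with shapes $1,\dots,K$.

Let $\mathbf h_j$ be column $j$ of $\mathbf H$. Since $1+p|\mathbf h_j|^2\le(1+Lp)(1+|\mathbf h_j|^2/L)$, the cut around source $j$ gives
\begin{equation}\label{eq:single}
R_j\le\log(1+LP)+1,
\end{equation}
even with power control.

\section{Main Results}\label{sec:main}
\subsection{Approximate Ergodic Sum Capacity for $L=K$}
The main result is the following upper bound.

\begin{theorem}\label{th:conv}
Let $L=K$ and $S=KP$. If $4\le S\le K^2$, then
\begin{equation}
\frac{\Cs}{K}\le\log S-c\sqrt{\log S}+C .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:conv}.\end{IEEEproof}

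The square root cannot be replaced by a larger power.

\begin{theorem}\label{th:ach}
Let $L=K$ and $S=KP\ge4$. Linear relaying without source CSI achieves
\begin{equation}
\frac{\Cs}{K}\ge\log S-C\sqrt{\log S\,\log\log S}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:rates}.\end{IEEEproof}

\begin{example}[Fixed power]
Fix $P>0$. By \eqref{eq:mimo} and the two theorems, for all large $K$,
\[
cK\sqrt{\log K}\le\Rm-\Cs\le CK\sqrt{\log K\,\log\log K}.
\]
Any SNR-independent bound on $\Rm-\Cs$ must therefore grow at least like $K\sqrt{\log K}$.
\end{example}

\begin{example}[Fixed received SNR]
Fix $S$ and let $K\to\infty$, as in large-system MIMO analysis. Both the lower and upper limits of $\Cs/K$ equal $\log S-(\log S)^{1/2+o(1)}$ as $S\to\infty$. The MIMO channel has a finite high-SNR offset per antenna, whereas the large relay network does not.
\end{example}

\subsection{Approximate Ergodic Capacity for $L\ge2K$}
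Doubling the number of relays removes the obstruction.

\begin{theorem}\label{th:2K}
If $L\ge2K$, all users can simultaneously achieve the rate $\log(1+LP)-C$. Together with \eqref{eq:single}, this determines the capacity region to within an absolute constant per user, for all such $K,L$ and all $P>0$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:rates}.\end{IEEEproof}

\section{Ergodic Interference Neutralization}\label{sec:ach}
\subsection{High-Level View}
Suppose that $k\le K$ users are active. Write their $L\times k$ first-hop matrix as $\mathbf H=\mathbf U\diag(\sigma_i)\mathbf V^\dagger$, where $\sigma_1\ge\dots\ge\sigma_k$. We may take $\mathbf U$ to consist of $k$ columns of a Haar unitary matrix independent of $(\sigma_i)$ and $\mathbf V$.

Pairing $\mathbf H$ with $\mathbf G=\mathbf H^\dagger$ gives the end-to-end matrix $\mathbf V\diag(\sigma_i^2)\mathbf V^\dagger$. Interference would vanish if all eigenmodes had the same gain. We group channel states so that the first hop delays weak modes more than strong ones and the second hop undoes the delays. A relay gain that increases with time then equalizes the modes. This amounts to re-evaluating a polynomial at new points, which is the relay operation of \cite{SA}. Here we use one variable and control the conditioning.

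\subsection{Grouping of Channel States}
The next lemma extends the pairing argument of \cite{NGJV,JCJ,JWG} to groups of slots. Put $\gamma^2=P/(1+KP)$.

\begin{lemma}\label{lem:group}
Let $\mathbf H_0,\dots,\mathbf H_{T-1},\mathbf G_0,\dots,\mathbf G_{T-1}$ be jointly distributed, each with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $\Gamma$ be a fixed $T\times T$ matrix with $\|\Gamma\|\le\gamma$. Consider $T$ uses of each hop with these matrices, where the inputs are i.i.d. $\mathcal{CN}(0,P)$ and every relay applies $\Gamma$. Let $r_j$ be the mutual information between source $j$ and destination $j$ for given matrices. Then the rates $\E r_j/T$ are simultaneously achievable.
\end{lemma}
\begin{IEEEproof}
Partition each matrix space into finitely many cells. The $2T$ matrices define a random pattern of cells. Fix a list of $\lfloor(1-\epsilon)n/T\rfloor$ patterns whose empirical distribution converges to the law of this pattern. Use $n$ slots of the first hop followed by $n$ slots of the second, and pipeline successive blocks. Assign each slot to the first unfilled position in the list that carries its cell. The assignment is causal, and it fills the list with probability tending to one.

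With independent Gaussian codebooks, the groups are independent uses of vector channels whose states the destinations know. The sources need not know the grouping. The bound on $\Gamma$ enforces the relay power constraint. Given a pattern, its matrices are drawn independently within their cells. Their averaged law converges weakly to the prescribed joint law as the partition is refined. Since $r_j$ is continuous and nonnegative, the claim follows from Fatou's lemma and $\epsilon\to0$.
\end{IEEEproof}

\subsection{Achievable Rates}\label{sec:rates}
Let $\kappa=\sigma_1^2/\sigma_k^2$. We use the following bound, which is trivial for $k=1$.

\begin{lemma}[Chen and Dongarra \cite{CD}]\label{lem:CD}
For $L\ge k$, $\E\ln\kappa\le2\ln\frac{L}{L-k+1}+4.48$.
\end{lemma}

We also use $\sigma_1^2\ge L\xi$, where $\xi=|\mathbf h_1|^2/L$ satisfies $\E\xi=1$ and $\E|\ln\xi|\le C$.

\subsubsection{Proof of Theorem \ref{th:ach}}
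Take $k=K-\lfloor K/\sqrt{\ln S}\rfloor$, so that $\E\ln\kappa\le\ln\ln S+5$. For $\omega>0$, set
\[
m_i=\Big\lfloor\frac T\omega\ln\frac{\sigma_1^2}{\sigma_i^2}\Big\rfloor,\qquad
\mathbf H_t=\mathbf U\diag\big(\sigma_ie^{-2\pi\sqrt{-1}\,m_it/T}\big)\mathbf V^\dagger,\qquad
\mathbf G_t=\mathbf H_t^\dagger .
\]
Each matrix has the required law, by the invariance of $\mathbf U$. After an inverse discrete Fourier transform over $t$, the first hop delays mode $i$ cyclically by $m_i$ positions, and the second hop advances it by $m_i$. Let $\Gamma$ multiply position $p\in\{0,\dots,T-1\}$ by $\gamma e^{-\omega(1-p/T)}$.

If $p<T(1-\omega^{-1}\ln\kappa)$, no mode wraps around. Mode $i$ then has end-to-end gain
\[
\sigma_i^2\gamma e^{-\omega(1-(p+m_i)/T)}=\sigma_1^2\gamma e^{-\omega(1-p/T)}\big(1+O(\omega/T)\big).
\]
Interference at these positions thus vanishes as $T\to\infty$. The noise variance is at most $1+\gamma^2\sigma_1^2$. Since $\gamma^2\ge1/(2K)$, the limiting SNR at each such position is at least $Se^{-2\omega}\xi^2/(2+\xi)$.

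For $x,y,z\ge0$ we have $(1-x)^+(y-z)^+\ge y-z-xy$. Lemma~\ref{lem:group} and Fatou's lemma therefore give each active user the rate
\[
\ln S-2\omega-C-\omega^{-1}(\ln\ln S+5)\ln S .
\]
Choose $\omega^2=(\ln\ln S+5)\ln S$. The inactive users cost at most $K\sqrt{\ln S}$ in the sum rate. This proves Theorem~\ref{th:ach}.

\subsubsection{Proof of Theorem \ref{th:2K}}
We may assume $LP\ge1$. Take $k=K$, $T=1$, and $\Gamma=\gamma$. Let $\mathbf U'$ consist of $K$ further columns of the Haar matrix. Put $\cos\theta_i=\sigma_K^2/\sigma_i^2$ and
\[
\mathbf G=\mathbf V\diag(\sigma_i)\big(\mathbf U\diag(\cos\theta_i)+\mathbf U'\diag(\sin\theta_i)\big)^\dagger .
\]
Given $(\sigma_i)$ and $\mathbf V$, the matrix in parentheses has the same law as $\mathbf U$. So $\mathbf G$ has i.i.d. Gaussian entries, and $\mathbf G\mathbf H=\sigma_K^2\mathbf I$. Each destination receives no interference, and its SNR is at least
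\[
\frac{P\sigma_K^4}{\gamma^{-2}+\sigma_1^2}\ge\frac{LP}{\kappa^2}\cdot\frac{\xi^2}{2+\xi}.
\]
Lemma~\ref{lem:CD} gives $\E\ln\kappa\le C$, and Lemma~\ref{lem:group} completes the proof.

\section{Upper Bound on the Ergodic Sum Capacity}\label{sec:conv}
For bounded $K$, Theorem~\ref{th:conv} follows from \eqref{eq:single}. We therefore assume that $K$ exceeds a large absolute constant. Put $A[t]=\mathbf H[t]/\sqrt K$ and $B[t]=\mathbf G[t]/\sqrt K$, and multiply all transmitted signals by $\sqrt K$. Over a block of length $n$ the network becomes
\begin{equation}\label{eq:net}
Y=AX+Z,\qquad U_k=f_k(Y_k),\qquad V=BU+Z' .
\end{equation}
Here $X_j,Y_k,U_k,V_j\in\mathbb C^n$ are the signals of the individual nodes, $A$ and $B$ act slot by slot, and
\begin{equation}\label{eq:pow}
\E|X|^2\le KnS,\qquad \E|U|^2\le KnS .
\end{equation}

We identify $\mathbb C^n$ with $\mathbb R^{2n}$ and set $D=2Kn$. The letter $N$, with or without indices, denotes a fresh standard real Gaussian vector. For a real positive semidefinite matrix $M$, put $\ell(M)=\ln\det(I+M)$. This function is increasing, and for $\tau\ge1$ it satisfies
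\begin{equation}\label{eq:ell}
\begin{gathered}
\ell(M)\le\rank(M)\ln\tau+\tr(M)/\tau,\qquad \ell(M+M')\le\ell(M)+\tr M',\\
\ell(JMJ^T)\le\ell(M)+\ell(J^TJ).
\end{gathered}
\end{equation}

\subsection{Reduction to Typical Channel Matrices}
\begin{lemma}\label{lem:typ}
There is $\alpha=\alpha_K\in[1,2]$ with the following property. Define $R(A)=2(I+\alpha^2A^\dagger A)^{-1}-I$. With probability at least $1-1/K$, the matrix $A=\mathbf H/\sqrt K$ satisfies:
\begin{itemize}
\item[(T1)] $\|A\|\le3$, $|\det A|\ge e^{-2K}$, and $|A_{kj}|^2\le4(\ln K)/K$ for all $k,j$;
\item[(T2)] $|R_{ii}|\le1/\ln K$ and $(R^3)_{ii}\ge1/15$ for all $i$ and both $R\in\{R(A),R(A^\dagger)\}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix I.\end{IEEEproof}

Call such a matrix \emph{typical}. The core of the converse concerns fixed channel sequences.

\begin{proposition}\label{prop}
Let $4\le S\le6K^2$, and let all $A[t]$ and $B[t]$ be fixed typical matrices. If $X_1,\dots,X_K$ are independent and \eqref{eq:net}--\eqref{eq:pow} hold, then
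\[
\sum_jI(X_j;V_j)\le Kn\big(\ln S-c\sqrt{\ln S}+1\big).
\]
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{th:conv} from Proposition~\ref{prop}]
Let $\mathcal H$ be the entire channel sequence. Call a slot of a hop bad if its matrix is not typical. In a bad first-hop slot, put $\rho_t=1+\|A[t]\|$ and write $Z[t]=A[t]Z^{(1)}[t]+Z^{(2)}[t]$. Here $Z^{(1)}[t]$ and $Z^{(2)}[t]$ are independent complex Gaussian vectors with covariances $I/\rho_t^2$ and $I-A[t]A[t]^\dagger/\rho_t^2$.

Let $\Omega$ collect $X[t]+Z^{(1)}[t]$ and $Z^{(2)}[t]$ over these slots. It determines the relay observations there, and the sources stay independent given $(\mathcal H,\Omega)$. With $p_t=\E[|X[t]|^2\mid\mathcal H]/K$,
\[
\sum_jI(W_j;\Omega|\mathcal H)\le K\E\sum_{t\text{ bad}}\ln(1+\rho_t^2p_t)
\le Kn\Big(\E\ln\rho_1^2+\frac{\ln S}{K}+1\Big)\le CKn .
\]
The same calculation applies to the outputs in bad second-hop slots. The sum over destinations of their entropies exceeds the noise entropy by at most $CKn$. By Fano's inequality,
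\[
n\Big(\sum_jR_j-o(1)\Big)\le\sum_jI(X_j^{\rm good};V_j^{\rm good}\,|\,\mathcal H,\Omega)+CKn .
\]

Fix $(\mathcal H,\Omega)$, and replace each bad slot by one with a typical matrix and zero inputs. We obtain \eqref{eq:net}--\eqref{eq:pow} with $S$ replaced by
\[
S'=S+\E\big[|X|^2+|U|^2\,\big|\,\mathcal H,\Omega\big]/(Kn).
\]
The sum of mutual informations is always at most $Kn\ln(1+9S')\le Kn(\ln S'+3)$. Since $\E S'\le3S$, we have $S\le S'\le6S$ with probability at least $1/2$, and then Proposition~\ref{prop} applies. Averaging gives the bound $Kn(\ln3S+3-\frac c2\sqrt{\ln S})$.
\end{IEEEproof}

We now prove Proposition~\ref{prop}. Put $s=\min\{S,K^{1/100}\}$. Let $g$ be the smallest number such that
\begin{equation}\label{eq:g}
\sum_jI(X_j;V_j)\ge Kn(\ln S-g),\qquad g\ge1,\qquad g\ge\ln\ln K\ \text{ if }s<S .
\end{equation}
It suffices to prove $g\ge c\sqrt{\ln s}$. Indeed, $\ln s\ge(\ln S)/300$, and $\ln\ln K=o(\sqrt{\ln s})$ when $s<S$.

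\subsection{Linearization of Arbitrary Relay Functions}
The following lemma is the linearization principle. Its constants do not depend on the dimension $d$.

\begin{lemma}\label{lem:lin}
Let $m\ge C$ and $1\le\beta\le m^{1/50}$ be integers, and let $s>0$. Let $x\in\mathbb R^d$ be square integrable. For $k=1,\dots,m\beta$, let $a_k\in\mathbb R^d$ be generated from $x+\sqrt{2ms}\,N_k$ by an arbitrary kernel, independently over $k$. The kernels may depend on a variable $\mathcal E$ independent of $x$ and the noises. Assume $\sum_k\E|a_k|^2\le m^3d$, and put
\[
\eta=d+I\Big((a_k)_k;\sum_ka_k+N\,\Big|\,x,\mathcal E\Big).
\]
On an enlarged probability space there is a variable $\Theta$ that determines an orthogonal projection $\Pi$, a matrix $T$, and vectors $b,u$ such that
\begin{gather}
\Pi\sum_ka_k+N=Tx+b,\qquad \E|x-u|^2=sd,\label{eq:L1}\\
I(x;\Theta)\le\frac d2\ln\Big(1+\frac{32\E|x|^2}{sd}\Big)+Cd,\label{eq:L2}\\
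\E[d-\rank\Pi]\le\frac{C\eta}{\ln m},\qquad \E\ell\Big(\frac s\beta TT^T\Big)\le C\eta .\label{eq:L3}
\end{gather}
\end{lemma}
\begin{IEEEproof}See Appendix II.\end{IEEEproof}

We apply it to all users at once.

\begin{lemma}\label{lem:side}
There is a random variable $\Theta$ such that:
\begin{itemize}
\item[(a)] $I(\Theta;X,Z,Z')\le Kn\ln(S/s)+CDg$;
\item[(b)] $\E\tr\Cov(X|\Theta)+\E\tr\Cov(U|\Theta)\le CDs$;
\item[(c)] $\sum_j\E|(BU)_j-\Lambda_j(X_j)|^2\le CD$ for some real affine maps $\Lambda_j$ determined by $\Theta$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Fix $j$. Take $d=2n$, $x=X_j$, $\mathcal E=(X_i)_{i\ne j}$, and
\[
m=\Big\lfloor\frac{K}{16s\ln K}\Big\rfloor,\qquad\beta=\lceil K/m\rceil,\qquad a_k=2B_{jk}U_k,
\]
with $a_k=0$ for $k>K$. By (T1), given $\mathcal E$, the observation $Y_k$ is a degraded version of $x+\sqrt{2ms}\,N_k$. Also $\sum_k\E|a_k|^2\le16nS\ln K\le m^3d$ and $s\le\beta\le Cs\ln K\le m^{1/50}$. Write $2V_j=\sum_ka_k+N+N'$, and let $\Theta_j$ be given by Lemma~\ref{lem:lin}. The vector $N'$ is independent of everything in that lemma.

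Both $\eta_j-d$ and $I(\Theta_j;V_j|X_j)$ are at most
\[
h(2V_j|X_j)-h(N')=h(2V_j)-h(N')-I(X_j;V_j).
\]
By \eqref{eq:pow} and \eqref{eq:g}, these quantities sum to at most $CDg$. With \eqref{eq:L2} we obtain
\begin{equation}\label{eq:cost}
\sum_j\eta_j\le CDg,\qquad\sum_jI(\Theta_j;X_j,V_j)\le Kn\ln(S/s)+CDg .
\end{equation}

Now redraw each $\Theta_j$ from its conditional law given $(X_j,V_j)$, independently of everything else. Call the resulting collection $\Theta'$. The law of each triple $(\Theta_j,X_j,V_j)$ is unchanged. By conditional independence, $I(\Theta';X,Z,Z')$ is at most the second sum in \eqref{eq:cost}. Let $\Pi$ and $T$ be the block-diagonal matrices formed from the $\Pi_j$ and $T_j$. By \eqref{eq:L1},
\[
\E|2\Pi V-\Pi(TX+b)|^2\le D,\qquad\E\tr\Cov(X|\Theta')\le Ds .
\]

Append $(I-\Pi)V+N_1$ to $\Theta'$, obtaining $\Theta''$. Then (c) holds, and the maps $\Lambda_j$ have linear parts $\Pi_jT_j/2$. By \eqref{eq:ell} and \eqref{eq:L3}, the added information is at most
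\[
\E[D-\rank\Pi]\ln S+\E|V|^2/S\le CDg .
\]
Here we used $\ln S\le C\ln m$.

Finally, append $U+\sqrt s\,N_2$ to obtain $\Theta$. This gives (b). The added information is at most $\E\ell(\Cov(U|\Theta'')/s)$, which is at most $CD$ if $s=S$. If $s<S$, write $U=B^{-1}(BU)$. By (T1), the real matrix of $B$ satisfies $\ell(B^{-T}B^{-1})\le CD$. Hence (c), \eqref{eq:ell}, and \eqref{eq:L3} bound the added information by
\[
CD+\E\ell(TT^T)\le CD+D\ln(\beta/s)+C\sum_j\eta_j\le CDg .
\]
The last step uses $g\ge\ln\ln K$. This proves (a).
\end{IEEEproof}

\subsection{From a Code to a Covariance Matrix}
Consider the vector
\[
w=5\,(X,\ \alpha AX,\ \alpha BU,\ U)\in\mathbb R^{4D}.
\]
Its first two components belong to \emph{hop $1$} and its last two to \emph{hop $2$}. Each coordinate also belongs to one of $2K$ \emph{nodes}. User $j$ owns $X_j$ and $(BU)_j$, and relay $k$ owns $(AX)_k$ and $U_k$.

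Let $Q_1$ and $Q_2$ be the orthogonal projections onto the subspaces $\{(x,\alpha Ax)\}$ and $\{(\alpha Bu,u)\}$. Then $w$ lies in the range of $Q=Q_1\oplus Q_2$.

For a $4D\times4D$ matrix $\Sigma$, a subscript denotes a principal submatrix. Let $\Sigma^\circ$ be $\Sigma$ with all entries between users and relays set to zero. Give the nodes independent uniform signs, let $\varepsilon$ be the resulting diagonal sign matrix, and put $\Sigma^\varepsilon=(\Sigma^\circ+\varepsilon\Sigma^\circ\varepsilon)/2$. This matrix has four diagonal blocks, indexed by two sets of users and two sets of relays.

\begin{lemma}\label{lem:cov}
There is a positive semidefinite $\Sigma$ with range inside that of $Q$ such that
\begin{gather}
\tr\Sigma\le CDs,\qquad\min\{\ell(\Sigma_X),\ell(\Sigma_U)\}\ge D(\ln s-Cg),\label{eq:S1}\\
\ell(\Sigma)\le\ell(\Sigma_X)+CDg,\qquad
\E_\varepsilon\ell(\Sigma^\varepsilon)\le\ell(\Sigma_X)+\ell(\Sigma_U)+CDg .\label{eq:S2}
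\end{gather}
\end{lemma}
\begin{IEEEproof}
Let $\Sigma=\Cov(w|\Theta)$, with $\Theta$ from Lemma~\ref{lem:side}. Then $\E\tr\Sigma\le CDs$. Put $\hat w=w+N$, and denote its four components by $(\hat X,\hat Y,\hat V,\hat U)$. For a set $\mathcal A$ of coordinates, define
\[
\Delta(\mathcal A)=\E\ell(\Sigma_{\mathcal A})-2I(w_{\mathcal A};\hat w_{\mathcal A}|\Theta).
\]
This is twice the expected relative entropy from the conditional law of $\hat w_{\mathcal A}$ to the Gaussian law with the same mean and covariance. So $\Delta$ is nonnegative and increases with $\mathcal A$.

\emph{Lower bounds.} Since $\|A\|,\|B\|\le3$, the channel from $X$ to $V$ is degraded with respect to the channels from $X$ to $\hat X$ and to $\hat U$. Thus $I(X;\hat X)$ and $I(X;\hat U)$ are at least $I(X;V)\ge Kn(\ln S-g)$. By Lemma~\ref{lem:side}(a),
\begin{equation}\label{eq:low}
\E\ell(\Sigma_{\mathcal A})\ge2I(w_{\mathcal A};\hat w_{\mathcal A}|\Theta)\ge D(\ln s-Cg)
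\quad\text{for }\mathcal A=X,U .
\end{equation}
The power constraint also gives
\begin{equation}\label{eq:noise}
I(U;\hat U|X)=I(U;\hat U)-I(X;\hat U)\le CDg .
\end{equation}

\emph{Sets of users.} Let $\mathcal U$ be a set of $r$ users. By Lemma~\ref{lem:side}(c), given $\Theta$, the vector $w_{\mathcal U}$ is an affine function of $X_{\mathcal U}$ plus an error of mean square at most $CD$. The covariance of the affine part has rank at most $2nr$ and expected trace at most $CDs$. By \eqref{eq:ell},
\begin{equation}\label{eq:users}
\E\ell(\Sigma_{\mathcal U})\le2nr\ln s+CD .
\end{equation}
The whole vector $w$ is the image of its user coordinates under a linear map $J$ built from $A$ and $B^{-1}$. By (T1), $\ell(J^TJ)\le CD$. Hence $\E\ell(\Sigma)\le D\ln s+CD$. Together with \eqref{eq:low}, this shows that $\Delta\le CDg$ for the full set of coordinates, and therefore for every subset.

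\emph{Sets of relays.} Let $\mathcal R$ be a set of $r$ relays. The chain rule, followed by dropping $\Theta$ from a conditional entropy, gives
\[
I(w_{\mathcal R};\hat w_{\mathcal R}|\Theta)\le
I(w_{\mathcal R};\hat Y_{\mathcal R}|\Theta)+I(X;\hat U_{\mathcal R}|\hat Y_{\mathcal R})+I(U_{\mathcal R};\hat U_{\mathcal R}|X).
\]
The first term is at most $nr\ln s+CD$. Because $U_{\mathcal R}$ is a function of $Y_{\mathcal R}$, the second is at most
\[
I(X;Y_{\mathcal R}|\hat Y_{\mathcal R})\le h\big(Y_{\mathcal R}-\hat Y_{\mathcal R}/(5\alpha)\big)-h(Z_{\mathcal R})\le CD .
\]
The third is bounded by \eqref{eq:noise}. Since $\Delta(\mathcal R)\le CDg$,
\begin{equation}\label{eq:relays}
\E\ell(\Sigma_{\mathcal R})\le2nr\ln s+CDg .
\end{equation}

\emph{Choice of $\Theta$.} The variable $\tr\Sigma/s$ has mean at most $CD$. By \eqref{eq:ell} and Fischer's determinant inequality, the four variables
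\begin{gather*}
D\ln s+\tr\Sigma/s-\ell(\Sigma_X),\qquad D\ln s+\tr\Sigma/s-\ell(\Sigma_U),\\
\ell(\Sigma)-\ell(\Sigma_X),\qquad\E_\varepsilon\ell(\Sigma^\varepsilon)-\ell(\Sigma_X)-\ell(\Sigma_U)
\end{gather*}
are nonnegative. By the bounds above, their means are at most $CDg$. Markov's inequality gives a value of $\Theta$ for which all five variables are at most six times their means.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop}}
Fix $\Sigma$ from Lemma~\ref{lem:cov} and put $\delta=g/\ln s$. Note that $1/\ln K\le\delta$ and $s^{-0.1}\le C\delta$.

\subsubsection{A spectral gap}
Suppose $M'$ is an $r\times r$ principal submatrix of a positive semidefinite matrix $M$. By interlacing, the eigenvalues of $M$ beyond the $r$ largest contribute at most $\ell(M)-\ell(M')$ to $\ell(M)$.

Apply this to $\Sigma$ and $\Sigma_X$. By \eqref{eq:S2}, at most $D+C\delta D$ eigenvalues of $\Sigma$ are at least $s^{0.1}$. By interlacing, the count for $\Sigma^\circ$ is at most twice as large. For $\Sigma^\varepsilon$, use the submatrix on the $X$ and $U$ coordinates. Its value of $\ell$ is at least $\ell(\Sigma_X)+\ell(\Sigma_U)$, so the expected count is at most $2D+C\delta D$.

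Conversely, suppose that $q$ eigenvalues of $\Sigma_X$ are below $s^{0.9}$. Then $\ell(\Sigma_X)\le D\ln s-0.1q\ln s+CD$, so $q\le C\delta D$ by \eqref{eq:S1}. The same holds for $\Sigma_U$.

For $|b|\le0.1\ln s$, let $\Sigma_b$ be the covariance matrix obtained by multiplying the hop-$2$ coordinates by $e^{b/2}$. This changes eigenvalues by a factor of at most $s^{0.1}$. Consequently, for every threshold in $[s^{0.2},s^{0.8}]$, the number of eigenvalues at or above it is
\begin{equation}\label{eq:count}
\begin{cases}
D\pm C\delta D&\text{for }\Sigma_b,\\
2D\pm C\delta D&\text{for }\Sigma_b^\circ,\\
\text{at most }2D+C\delta D\text{ in expectation}&\text{for }\Sigma_b^\varepsilon .
\end{cases}
\end{equation}

\subsubsection{A node-wise matrix that nearly commutes with $Q$}
Let $M$, $M^\circ$, $M^\varepsilon$ be the spectral projections of $\Sigma_b$, $\Sigma_b^\circ$, $\Sigma_b^\varepsilon$ onto eigenvalues at least $s^{0.7}$, $s^{0.5}$, $s^{0.3}$, respectively. Since $\Sigma_b\preceq2\Sigma_b^\circ$ and $\Sigma_b^\circ\preceq2\Sigma_b^\varepsilon$,
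\begin{equation}\label{eq:nest}
\|(I-M^\circ)M\|^2\le2s^{-0.2},\qquad\|(I-M^\varepsilon)M^\circ\|^2\le2s^{-0.2}.
\end{equation}
The matrix $M^\varepsilon-M^\varepsilon M^\circ M^\varepsilon$ is positive semidefinite, with trace at most $\rank M^\varepsilon-\rank M^\circ+C\delta D$. Also $\|M^\circ-M^\varepsilon M^\circ M^\varepsilon\|_1\le C\delta D$. By \eqref{eq:count}, it follows that $\E_\varepsilon\|M^\circ-M^\varepsilon\|_1\le C\delta D$.

Let $\bar M=\E_\varepsilon[\varepsilon M^\circ\varepsilon]$. This is $M^\circ$ with all entries between distinct nodes set to zero. Since $M^\varepsilon$ commutes with $\varepsilon$,
\begin{equation}\label{eq:pinch}
\|M^\circ-\bar M\|_F^2\le\|M^\circ-\bar M\|_1\le2\E_\varepsilon\|M^\circ-M^\varepsilon\|_1\le C\delta D .
\end{equation}

In a single slot, the diagonal blocks of $Q_1$ and $Q_2$ are
\begin{equation}\label{eq:blocks}
\begin{array}{c|cc}
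&\text{users}&\text{relays}\\ \hline
Q_1&\frac12(I+R(A))&\frac12(I-R(A^\dagger))\\[2pt]
Q_2&\frac12(I-R(B^\dagger))&\frac12(I+R(B)).
\end{array}
\end{equation}
By (T2), the part of $Q$ within single nodes is a diagonal matrix whose entries are within $\delta$ of $1/2$. Hence \eqref{eq:count} and \eqref{eq:pinch} give $\tr(M^\circ Q)\le D+C\delta D$.

By \eqref{eq:count} and \eqref{eq:nest}, $\tr(M^\circ M)\ge D-C\delta D$. The range of $M$ lies in that of $Q$, so $Q-M$ is a projection and
\[
\|M^\circ(Q-M)\|_F^2=\tr\big(M^\circ(Q-M)\big)\le C\delta D .
\]
Combine this with \eqref{eq:nest} and \eqref{eq:pinch}, and use the symmetry of $M$, to obtain
\begin{equation}\label{eq:comm}
\|\bar MQ-M\|_F^2\le C\delta D,\qquad\|\bar MQ-Q\bar M\|_F^2\le C\delta D .
\end{equation}

\subsubsection{The two hops cannot be matched}
Let $R_1,R_2$ be Hermitian matrices of norm at most one whose cubes have all diagonal entries at least $1/15$. For any complex diagonal matrix $\Psi$,
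\[
\Psi R_1^3+R_2^3\Psi=\sum_{i=0}^2(-R_2)^i(\Psi R_1+R_2\Psi)R_1^{2-i}.
\]
Taking the diagonal of the left side gives
\begin{equation}\label{eq:cube}
\|\Psi R_1+R_2\Psi\|_F\ge\tfrac2{45}\|\Psi\|_F .
\end{equation}

Let the subscript $21$ denote the block from hop $1$ to hop $2$. Between slot $t$ of hop $1$ and slot $t'$ of hop $2$, the matrix $\bar M_{21}$ acts on $\mathbb C^{2K}$ as $z\mapsto\Psi z+\Psi'z^*$. Here $\Psi,\Psi'$ are diagonal and $*$ is entrywise conjugation. The corresponding block of $\bar MQ-Q\bar M$ acts as
\[
z\mapsto(\Psi Q_1[t]-Q_2[t']\Psi)z+(\Psi'Q_1[t]^*-Q_2[t']\Psi')z^* .
\]
The linear and antilinear parts are orthogonal in Frobenius norm. By \eqref{eq:blocks}, the user and relay diagonal blocks of each part have the form in \eqref{eq:cube}, up to a factor $\pm\frac12$. Summing over $(t,t')$ gives $\|\bar M_{21}\|_F\le45\|\bar MQ-Q\bar M\|_F$. With \eqref{eq:comm}, we conclude that
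\begin{equation}\label{eq:M21}
\|M_{21}\|_F^2\le C\delta D\qquad\text{for every }|b|\le0.1\ln s .
\end{equation}

\subsubsection{A curvature bound}
Put $\varphi(b)=\ell(s^{-0.7}\Sigma_b)$ and $F=I-(I+s^{-0.7}\Sigma_b)^{-1}$. Differentiation gives $\varphi'=\tr F_{22}$ and
\[
\varphi''=\tr F_{22}-\|F_{22}\|_F^2=\|F_{21}\|_F^2+\tr(F-F^2)_{22}.
\]
By \eqref{eq:count}, at most $C\delta D$ eigenvalues of $\Sigma_b$ lie between $s^{0.2}$ and $s^{0.8}$. Thus $\tr(F-F^2)$ and $\|F-M\|_F^2$ are at most $C\delta D$. By \eqref{eq:M21}, $\varphi''\le C\delta D$ on $|b|\le0.1\ln s$.

For $0\le b\le0.1\ln s$, restricting to the $X$ or $U$ coordinates and using \eqref{eq:S1} gives
\[
\varphi(-b)\ge0.3D\ln s-CDg,\qquad\varphi(b)\ge Db+0.3D\ln s-CDg .
\]
The $D$ largest eigenvalues of $\Sigma$ contribute at most $0.3D\ln s+CD$ to $\varphi(0)$, by the trace bound. The others contribute at most $CDg$, by \eqref{eq:S2}. Therefore, for an absolute constant $C_1$,
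\[
D(b-C_1g)\le\varphi(b)+\varphi(-b)-2\varphi(0)\le C\delta Db^2 .
\]
If $2C_1g>0.1\ln s$, then $g\ge c\sqrt{\ln s}$ already holds. Otherwise take $b=2C_1g$, which gives $1\le C\delta g=Cg^2/\ln s$. This proves Proposition~\ref{prop}, and hence Theorem~\ref{th:conv}.

\section{Conclusion}\label{sec:end}
With one relay per user, a large Rayleigh fading $2$-hop network falls short of the MIMO bound by $(\log S)^{1/2+o(1)}$ bits per user for $S\le K^2$. No nonlinear relaying scheme avoids this loss, although the network has full DoF. With two relays per user the loss is bounded.

Three questions are not settled here. The upper and lower bounds on the loss differ by a factor of order $\sqrt{\log\log S}$. The converse does not cover $P\to\infty$ with $K$ fixed. Finally, we do not know the smallest ratio $L/K$ that permits a bounded gap per user.

\section*{Appendix I\\Typical Channel Matrices}
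We prove Lemma~\ref{lem:typ}. We use two standard facts \cite{BS}. The norm $\|A\|$ converges to $2$ in probability. The expected spectral law of $A^\dagger A$ converges to the Marchenko--Pastur law, for which
\begin{equation}\label{eq:MP}
\E\frac1{z+\lambda}=\frac{\sqrt{1+4/z}-1}{2},\qquad z>0 .
\end{equation}
By Gaussian concentration, a function of $A$ that is $C$-Lipschitz in Frobenius norm deviates from its mean by $\tau$ with probability at most $2e^{-cK\tau^2}$.

The norm bound in (T1) therefore fails with exponentially small probability. The entry bound fails with probability at most $K^2\cdot K^{-4}$. The gamma representation of $|\det\mathbf H|^2$ gives
\[
\E|\det A|^{-1}\le K^{K/2}\prod_{i=1}^K\frac2{\sqrt i}\le(2\sqrt e)^K .
\]
By Markov's inequality, the determinant bound also fails with exponentially small probability.

For (T2), let $\mu=1/(1+2\lambda)$. Evaluating \eqref{eq:MP} and its first two derivatives at $z=1/2$ gives
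\[
\E\mu=\tfrac12,\qquad\E\mu^2=\tfrac13,\qquad\E\mu^3=\tfrac7{27},\qquad\text{so}\qquad\E(2\mu-1)^3=\tfrac2{27}>\tfrac1{15}.
\]
Choose $\alpha_K$ so that $\E\tr R(A)=0$. By monotonicity in $\alpha$, we have $\alpha_K^2\to2$, and hence $\E\tr R(A)^3/K\to2/27$. By symmetry, every diagonal entry of $R(A)$ has mean zero, and every diagonal entry of $R(A)^3$ has mean $2/27+o(1)$.

The resolvent identity and the bound $\|A(I+\alpha^2A^\dagger A)^{-1}\|\le1$ show that these entries are $C$-Lipschitz. The same statements hold for $A^\dagger$. Concentration and a union bound finish the proof.

\section*{Appendix II\\Proof of the Linearization Lemma}
All vectors in this appendix lie in $\mathbb R^d$, and $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. We use three standard facts about the standard Gaussian law $\mathcal N$.
\begin{itemize}
\item \emph{Logarithmic Sobolev inequality} \cite{Gross}: $\operatorname{Ent}_{\mathcal N}(f)\le\frac12\E_{\mathcal N}[|\nabla f|^2/f]$ for smooth $f>0$.
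\item \emph{Talagrand's inequality} \cite{Tal}: any law $\mu$ can be coupled with $\mathcal N$ at mean square distance at most $2D_{\rm KL}(\mu\|\mathcal N)$. In particular, $\|\E[N|W]\|_2^2\le2I(N;W)$ for every $W$.
\item \emph{De Bruijn's identity}: if $W=a+\sqrt\omega N$, then $-\frac{d}{d\omega}I(a;W)=(d-\|\E[N|W]\|_2^2)/(2\omega)$.
\end{itemize}

We begin with an approximate integration-by-parts formula for sums of independent vectors.

\begin{lemma}\label{lem:stein}
Let $(a_k,\xi_k)$, $k=1,\dots,M$, be independent pairs with $\xi_k$ square integrable. Let $W=\sum_ka_k+N$ and $0<\nu\le1$. Put
\[
\hat\xi_k=\E[\xi_k\,|\,a_k+\sqrt\nu N_k],\qquad J_k=\sqrt\nu\,\E[\hat\xi_kN_k^T].
\]
Then $\|J_k\|_F\le\|\hat\xi_k\|_2$, and
\[
\Big\|\E\Big[\sum_k(\xi_k-\hat\xi_k-J_kN)\,\Big|\,W\Big]\Big\|_2
\le(\sqrt\nu+\nu\sqrt M)\Big(\sum_k\big\|\hat\xi_k-\E[\hat\xi_k|a_k]\big\|_2^2\Big)^{1/2}.
\]
\end{lemma}
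\begin{IEEEproof}
The first claim is Bessel's inequality. For the second, let $F$ be a function of $W$ with $\|F\|_2=1$. Write $N=\sqrt\nu N'+\sqrt{1-\nu}N''$. Regarding $\hat\xi_k$ as a function of its observation, put
\[
\psi_k=\hat\xi_k(a_k+\sqrt\nu N')-\E[\hat\xi_k|a_k].
\]
The vector $W$ is the sum of $a_k+\sqrt\nu N'$ and a vector independent of $(a_k,\xi_k,N')$. Hence $\E\langle F,\xi_k\rangle=\E\langle F,\hat\xi_k(a_k+\sqrt\nu N')\rangle$. Since $N_k$ is independent of $(W,a_k)$, it follows that
\[
\E\langle F,\xi_k-\hat\xi_k\rangle=\E\langle F,\psi_k\rangle .
\]

Given $a=(a_k)_k$, expand $F$ in Hermite polynomials of $N$ as $F=F_0(a)+F_1(a)N+F_2$, where $F_2$ has degree at least two. The term $F_0$ is orthogonal to $\psi_k$. Conditioning on $(a,N')$ multiplies the norm of the degree-$r$ part by $\nu^{r/2}$. Thus $|\E\langle F_2,\psi_k\rangle|\le\nu\|\psi_k\|_2$.

The linear term contributes $\sqrt\nu\,\E\langle\E[F_1|a_k]N',\psi_k\rangle$. Replacing $\E[F_1|a_k]$ by $\E F_1=\E[FN^T]$ turns this into $\E\langle F,J_kN\rangle$. The replacement error is at most $\sqrt\nu\,r_k\|\psi_k\|_2$, where $r_k^2=\E\|\E[F_1|a_k]-\E F_1\|_F^2$. By independence, $\sum_kr_k^2\le\E\|F_1\|_F^2\le1$. Sum over $k$ and apply the Cauchy--Schwarz inequality.
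\end{IEEEproof}

This gives a lower bound on the entropy of a sum.

\begin{lemma}\label{lem:sum}
Let $a_1,\dots,a_M$ be independent and square integrable. Assume $\epsilon=\sqrt\nu+\nu\sqrt M\le1$. Put $\Phi_k=\E\Cov(a_k\,|\,a_k+\sqrt\nu N_k)$ and $\Phi=\sum_k\Phi_k$. Then $\Phi_k\preceq\nu I$, and for every $\rho>1$,
\[
I\Big(a;\sum_ka_k+N\Big)\ge\frac{\ln\rho}2\Big(\tr\big[\Phi(\rho I+\Phi)^{-1}\big]-3\epsilon d\Big).
\]
\end{lemma}
\begin{IEEEproof}
Let hats denote conditional expectations given $a_k+\sqrt\nu N_k$. The error $e_k=a_k-\hat a_k$ equals $-\sqrt\nu(N_k-\hat N_k)$. Hence $\Phi_k\preceq\nu I$ and $\sqrt\nu\,\E[\hat a_kN_k^T]=\Phi_k$.

Put $G=(I+\Phi)^{-1}$ and apply Lemma~\ref{lem:stein} with $\xi_k=Ga_k$. Then $J_k=G\Phi_k$, and the right side of that lemma is at most $\epsilon(\tr G\Phi G)^{1/2}\le\epsilon\sqrt d$. Since $N=GN+G\Phi N$,
\[
\|\E[N|W]\|_2\le\Big\|G\Big(N+\sum_ke_k\Big)\Big\|_2+\epsilon\sqrt d=\sqrt{\tr G}+\epsilon\sqrt d .
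\]
Thus $d-\|\E[N|W]\|_2^2\ge\tr[\Phi(I+\Phi)^{-1}]-3\epsilon d$. For $1\le\omega\le\rho$, apply this to $a_k/\sqrt\omega$ and $\nu/\omega$, which replaces $\Phi$ by $\Phi/\omega$. Then integrate de Bruijn's identity over $\omega$.
\end{IEEEproof}

Next, an output that reveals little about the noise in an observation adds little to a second observation of the same signal.

\begin{lemma}\label{lem:look}
Let $y=x+\sqrt s\,N_1$ and $u=x+\sqrt s\,N_2$, with $x$ square integrable. Let $W$ be generated from $y$ alone, and put $\iota=I(y;W|x)$. For $0<\tau\le1$,
\[
I(y;W|u)\le\tau d+3\iota/\tau^2 .
\]
\end{lemma}
\begin{IEEEproof}
By scaling, take $s=1$. Since $h(u)=h(y)$, we have $I(y;W|u)=h(u|W)-h(y|W)$. First,
\begin{align*}
h(y+\sqrt\tau N|W)-h(y|W)&=I(N;y+\sqrt\tau N|W)\le I(N;y+\sqrt\tau N|W,x)\\
&=h(N_1+\sqrt\tau N|W,x)-h(N_1|W,x)\le\tau d/2+\iota .
\end{align*}
By Talagrand's inequality, applied given $(x,W)$, there is $u'$ such that $(u',W)$ has the law of $(u,W)$ and $\E|u'-y|^2\le2\iota$.

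Let $q_W$ be the conditional density of $y+\sqrt\tau N$. The Hessian of $-\ln q_W$ is at most $I/\tau$. Its gradient at $y+\sqrt\tau N$ has mean square at most $d/\tau$. Therefore
\begin{align*}
h(u|W)&\le h(u'+\sqrt\tau N|W)\le\E[-\ln q_W(u'+\sqrt\tau N)]\\
&\le h(y+\sqrt\tau N|W)+\sqrt{2\iota d/\tau}+\iota/\tau .
\end{align*}
Add the two bounds and use $\sqrt{2\iota d/\tau}\le\tau d/2+\iota/\tau^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:lin}]
We condition on $\mathcal E$ throughout, average all bounds over it, and include it in $\Theta$. Write the $k$th observation as
\[
Y_k'+\sqrt{ms}\,Z_k'',\qquad Y_k'=x+\sqrt{ms}\,Z_k',
\]
with independent standard Gaussian vectors $Z_k',Z_k''$.

For $r=0,\dots,30$, draw $m$ further independent observations of $x$, each with noise variance $ms$. Extend them periodically to a sequence $\tilde Y_{k,r}$, $k=1,\dots,m\beta$. Let $\tilde Y$ be the collection of these \emph{replicas}, and let $u=x+\sqrt s\,N_u$. The pair $(\tilde Y,u)$ is equivalent to one observation of $x$ with noise variance $s/32$. So $I(x;\tilde Y,u)$ is at most the first term in \eqref{eq:L2}.

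\emph{Step 1: construction of $\Pi$.} Put $\nu=m^{-0.7}$, $\rho=m^{0.1}$, $\omega_r=m^3\rho^{-r}$, and $\Pi_0=I$. Suppose that $\Pi_r$ has been defined from the replica sets numbered below $r$. Let
\[
a_{k,r}=\Pi_ra_k/\sqrt{\omega_r},\qquad\pi_{k,r}=a_{k,r}+\sqrt\nu N_{k,r},\qquad
\mathcal I_r=\sum_kI(a_k;\pi_{k,r}\,|\,Y_k',\tilde Y).
\]
For this $\Pi_r$, let $\Phi_{k,r}(y')$ be the matrix $\E\Cov(a_{k,r}|\pi_{k,r})$ computed given $Y_k'=y'$. Put
\[
\Phi_r=\sum_k\Phi_{k,r}(Y_k'),\qquad\tilde\Phi_r=\sum_k\Phi_{k,r}(\tilde Y_{k,r}).
\]
Given $(x,\Pi_r)$, these matrices are independent and have the same mean. Each is a sum of $m$ independent terms of operator norm at most $\beta\nu$. Hence
\begin{equation}\label{eq:lln}
\E\|\Phi_r-\tilde\Phi_r\|_F^2\le2m\beta^2\nu^2d\le d .
\end{equation}
For $r<30$, obtain $\Pi_{r+1}$ from $\Pi_r$ by removing the eigenspaces of $\tilde\Phi_r$ with eigenvalues above $\rho$. Set $\Pi=\Pi_{30}$, and note that $\omega_{30}=1$.

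By the Hoffman--Wielandt inequality, the dimension removed in round $r$ is at most
\[
3\tr\big[\Phi_r(\rho I+\Phi_r)^{-1}\big]+4\rho^{-2}\|\Phi_r-\tilde\Phi_r\|_F^2 .
\]
Apply Lemma~\ref{lem:sum} to the $a_{k,r}$, given $(x,Y',\tilde Y)$. Here $\epsilon\le2m^{-0.19}$. By data processing, the average mutual information in that lemma is at most $\eta$. So the expected dimension removed is at most $C\eta/\ln m$. This proves the first bound in \eqref{eq:L3}.

We also have $\mathcal I_0\le d/\nu$. The chain rule, the Gaussian channel bound, and \eqref{eq:lln} give
\[
\mathcal I_{r+1}\le\mathcal I_r+\frac\rho{2\nu}\E\tr(\Pi_{r+1}\Phi_r)\le\mathcal I_r+\frac{\rho(\rho+1)d}{2\nu}.
\]
Thus
\begin{equation}\label{eq:I30}
\mathcal I_{30}\le Cm^{0.9}d .
\end{equation}

\emph{Step 2: the linear response of a block.} Split the indices into consecutive blocks $\mathcal B_1,\dots,\mathcal B_\beta$ of size $m$, and write $N=\beta^{-1/2}\sum_iN^{(i)}$. Let $y_i$ be the average of the $Y_k'$ in block $i$. Then $y_i-x$ is Gaussian with covariance $sI$. The deviations $Y_k'-y_i$ are independent of $(x,y_i)$.

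Given $Y'$ and $\tilde Y$, apply Lemma~\ref{lem:stein} to the pairs $(\sqrt\beta\,\Pi a_k,Z_k'')$ in block $i$, with parameter $m^{-1/2}$. It produces vectors $\hat\xi_k$ and matrices $J_k(Y_k')$. The functions $J_k(\cdot)$ depend on $\tilde Y$ only through $\Pi$. Since $m^{-1/2}/\beta\ge\nu$, the observation defining $\hat\xi_k$ is a degraded version of $\pi_{k,30}$. By Talagrand's inequality,
\begin{equation}\label{eq:xi}
\sum_{k=1}^{m\beta}\|\hat\xi_k\|_2^2\le2\mathcal I_{30}.
\end{equation}
Define
\[
T_i=\frac1{\sqrt{ms}}\sum_{k\in\mathcal B_i}J_k(\tilde Y_{k,30})^T,\qquad
O_i=\sqrt\beta\sum_{k\in\mathcal B_i}\Pi a_k-T_iy_i+N^{(i)} .
\]
Fix $\tilde Y$ and the deviations. The gradient in $y_i$ of the log-density of $O_i$ is
\[
\frac1{\sqrt{ms}}\E\Big[\sum_{k\in\mathcal B_i}\big(Z_k''-J_k(\tilde Y_{k,30})N^{(i)}\big)\,\Big|\,O_i,Y',\tilde Y\Big].
\]
Split each summand as
\[
\big(Z_k''-\hat\xi_k-J_k(Y_k')N^{(i)}\big)+\hat\xi_k+\big(J_k(Y_k')-J_k(\tilde Y_{k,30})\big)N^{(i)} .
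\]
Put $v_i=\sum_{k\in\mathcal B_i}\|\hat\xi_k\|_2^2$. We bound the three resulting sums in mean square.
\begin{itemize}
\item The conditional expectation of the first has mean square at most $4v_i$, by Lemma~\ref{lem:stein}.
\item The second has mean square $v_i$, because its terms are conditionally independent and centered.
\item The third has mean square at most $2v_i$. Given $(x,\Pi)$, the matrix differences are independent and centered, and $\E\|J_k\|_F^2\le\|\hat\xi_k\|_2^2$.
\end{itemize}

Let $\iota_i=I(y_i;O_i|x,\tilde Y)$. Revealing the deviations can only increase it. Apply the logarithmic Sobolev inequality to the density of $O_i$ as a function of $y_i$, and integrate over $O_i$. This bounds $\iota_i$ by $s/2$ times the mean square of the gradient above, so $\iota_i\le Cv_i/m$. By \eqref{eq:I30} and \eqref{eq:xi},
\begin{equation}\label{eq:iota}
\sum_i\iota_i\le Cm^{-0.1}d .
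\end{equation}

\emph{Step 3: the side information.} Let $\Theta$ consist of $\mathcal E$, $\tilde Y$, $u$, and all pairs $(y_i-x,O_i)$. Then \eqref{eq:L1} holds with
\[
T=\beta^{-1/2}\sum_iT_i,\qquad b=\beta^{-1/2}\sum_i\big(O_i+T_i(y_i-x)\big).
\]
The pairs are independent given $(x,\tilde Y,u)$, and $y_i-x$ is independent of $(x,\tilde Y,u)$. Hence
\[
I(x;\Theta|\tilde Y,u)\le\sum_iI(x;O_i\,|\,y_i-x,\tilde Y,u)\le\sum_iI(y_i;O_i\,|\,\tilde Y,u).
\]
Given $\tilde Y$, the vector $O_i$ is generated from $y_i$ alone. Lemma~\ref{lem:look} with $\tau=1/\beta$ and \eqref{eq:iota} bound the last sum by $d+C\beta^2m^{-0.1}d\le Cd$. This proves \eqref{eq:L2}.

\emph{Step 4: the size of $T$.} Given $(x,\tilde Y)$, the vector $\zeta=\beta^{-1/2}\sum_iT_i(y_i-x)$ is Gaussian, with covariance $\frac s\beta\sum_iT_iT_i^T\succeq\frac s\beta TT^T$. For a further standard Gaussian vector $N'$,
\begin{align*}
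\eta+h(N')&\ge h\Big(\Pi\sum_ka_k+N+N'\,\Big|\,x,\tilde Y\Big)
\ge h\big(\zeta+N'\,\big|\,x,\tilde Y,(O_i)_i\big)\\
&\ge h(\zeta+N'\,|\,x,\tilde Y)-\sum_i\iota_i
\ge h(N')+\frac12\E\ell\Big(\frac s\beta TT^T\Big)-Cd .
\end{align*}
This is the second bound in \eqref{eq:L3}.
\end{IEEEproof}

\end{document}
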